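\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
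\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Traces and the complete reduction property]{Traces and similarity to von Neumann algebras for operator algebras with the complete reduction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gifford's conjecture that a weak$^*$-closed operator algebra with the complete reduction property is similar to a von Neumann algebra. We prove the conjecture in the semifinite case: every such algebra is the direct sum of an algebra similar to a semifinite von Neumann algebra and an algebra in which no corner carries a non-zero normal trace. No amenability or positivity is assumed. We then show that a weak$^*$-closed algebra on a separable Hilbert space is similar to a von Neumann algebra if and only if it has the complete reduction property and a KMS functional of full support. On separable spaces, what remains of the conjecture is thus the existence of a modular group in type III.
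\end{abstract}

\maketitle

\section{Introduction}

Let $\cA\subset B(\cH)$ be an operator algebra. It has the \emph{reduction property} if every closed invariant subspace has a closed invariant complement. It has the \emph{complete reduction property} if this is true of its amplification to $\cH^{(\infty)}$, and the \emph{total reduction property} if it is true of every bounded representation of $\cA$ on a Hilbert space. A self-adjoint algebra has the complete reduction property, and so does any algebra similar to it. In his thesis, J.A.~Gifford proposed the converse \cite[Conjecture 2.2.8]{Gif97}.

\bigskip
\noindent\textbf{Gifford's conjecture.} A weak$^*$-closed operator algebra with the complete reduction property is similar to a von Neumann algebra.
\bigskip

This would describe von Neumann algebras, up to similarity, without mentioning an involution. The study of algebras with complemented lattices goes back to C.K.~Fong \cite{Fon} and S.~Rosenoer \cite{Ros}. Gifford proved his conjecture when the compact operators in $\cA$ act non-degenerately \cite[Theorem 4.3.14]{Gif97}; see also \cite{Gif06}. Y.~Choi \cite{Cho} treated abelian amenable subalgebras of finite von Neumann algebras, and L.W.~Marcoux and A.~Popov \cite{MP} showed that every abelian algebra with the total reduction property is similar to a $C^*$-algebra. The von Neumann algebras arising in these theorems are all of type I.

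For algebras that are only norm closed, the analogous statement is false by the example of Choi, I.~Farah and N.~Ozawa \cite{CFO}. R.~Clou\^atre and Marcoux \cite{CM} showed that the representations of this example are nevertheless rigid. They observed that its weak$^*$ closure is self-adjoint, as the conjecture predicts, and noted that it is unknown whether the total reduction property passes to weak$^*$ closures; see also \cite{CM2}. There are strong results in which a self-adjoint algebra is given in advance, such as Haagerup's similarity theorem \cite{Haa}, Roydor's perturbation theorem \cite{Roy}, and the solutions of Kadison's similarity problem and of the Kadison--Kastler problem in the recent preprints \cite{OA1,OA2}. In Gifford's problem there is no such algebra to start from, and the involution has to be constructed.

We construct it whenever there are enough traces. By a \emph{normal trace} on $\cA$ we mean a weak$^*$-continuous linear functional $\tau$ with $\tau(ab)=\tau(ba)$ for $a,b\in\cA$. It need not be positive in any sense, and it need not extend to a trace on the von Neumann algebra generated by $\cA$, which may well be $B(\cH)$. We say that $\cA$ is of \emph{type III} if no corner $e\cA e$, with $e\in\cA$ idempotent, has a non-zero normal trace. For von Neumann algebras this is the usual notion.

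The paper is organized as follows. Section~\ref{secPr} recasts the complete reduction property as an approximate form of von Neumann regularity. Section~\ref{secNest} contains two uniform estimates, one for invariant inner products and one for nests of arbitrary length. In Section~\ref{secExt} we use them to analyze an extremal problem, which selects the right inner product. Our main result is proved in Section~\ref{secTr} (Theorem~\ref{thmMain}).

\begin{thm}\label{thmA}
Let $\cA\subset B(\cH)$ be a unital weak$^*$-closed operator algebra with the complete reduction property. There is a central idempotent $z\in\cA$ such that $\cA|_{z\cH}$ is similar to a semifinite von Neumann algebra and $(1-z)\cA$ is of type III. In particular, if the normal traces of $\cA$ do not all vanish on any non-zero central summand, then $\cA$ is similar to a finite von Neumann algebra.
\end{thm}

The Hilbert space is arbitrary, and the condition number of the similarity is bounded in terms of the projection constant of $\cA$ alone.

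In Section~\ref{secKMS} we turn to type III. There the trace is replaced by a functional satisfying the KMS condition for a uniformly completely bounded flow (Theorem~\ref{thmKMS}).

\begin{thm}\label{thmB}
Let $\cA$ be a unital weak$^*$-closed operator algebra on a separable Hilbert space. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $\cA$ is similar to a von Neumann algebra.
\item[\rm(ii)] $\cA$ has the complete reduction property and a KMS functional of full support.
\end{enumerate}
\end{thm}

We do not know whether such a functional always exists, so the conjecture remains open for algebras of type III. The section ends with applications to norm closed algebras and to the question of Clou\^atre and Marcoux. For instance, we obtain the following (Corollary~\ref{corTr}).

\begin{cor}
Every bounded trace on a unital operator algebra with the total reduction property factors through a completely bounded homomorphism onto a weak$^*$-dense subalgebra of a finite von Neumann algebra.
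\end{cor}

The usual way to find a good inner product is to average over an amenable group, and no such group is available here. We use a maximum principle instead. The idea of passing to a minimal invariant convex set comes from E.~Christensen and A.~Sinclair \cite{CS}, the minimization of norms along an orbit from G.~Kempf and L.~Ness \cite{KN}, and the use of analytic discs in a predual from U.~Haagerup and G.~Pisier \cite{HP}. The passage from traces to KMS functionals uses Takesaki's crossed product \cite{Tak}, which plays a similar role in \cite{OA2}.

\section{Preliminaries}\label{secPr}

\subsection{Operator algebras and the reduction properties}

All operator algebras contain the identity operator, and all representations are unital. \emph{Normal} means weak$^*$-continuous, and invariant subspaces are closed. We write $GL(\cA)$ for the invertible group of $\cA$, and $\cA^*$ for the set of adjoints.

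If $\cA$ has the complete reduction property, then there is a number $K$ such that every invariant subspace of $\cH^{(\infty)}$ is the range of an idempotent of norm at most $K$ which commutes with $\cA$. Otherwise a direct sum of badly complemented subspaces would be uncomplemented. We call $K$ a \emph{projection constant}. The usual proof of the bicommutant theorem shows that $\cA''$ is the weak$^*$ closure of $\cA$. Both facts are due to Gifford \cite{Gif97}. We also need the following result from \cite{Haa}.

\begin{thm}\label{thmHaa}
If $\theta$ is a completely bounded representation of a $C^*$-algebra, then there is an invertible $S$ with $\|S\|\|S^{-1}\|\le\|\theta\|_{cb}$ such that $S\theta(\cdot)S^{-1}$ is a $*$-representation.
\end{thm}

\subsection{Regular algebras}

Let $\kappa\ge1$. We call an operator algebra $\cA$ \emph{$\kappa$-regular} if for every finite rectangular matrix $m$ over $\cA$ and every $\eps>0$ there is a matrix $y$ over $\cA$ with
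\[
\|y\|\le\kappa/\eps,\qquad \|my\|\le\kappa,\qquad\|ym\|\le\kappa,\qquad\|m-mym\|\le\kappa\eps .
\]
Such a $y$ is an \emph{$\eps$-quasi-inverse} of $m$. This property passes to $\cA^*$, to $\bbM_n(\cA)$ and to $\ell^\infty$-products. Part (a) of the next lemma is a graph argument of the kind used in \cite{Gif97,MP}, and part (b) is modelled on Christensen's distance formula \cite{Chr}.

\begin{lem}\label{lemReg}
{\rm(a)} If $\cB$ has projection constant $K$, then $\cB'$ is $(K+1)$-regular.

{\rm(b)} Let $\cA$ be $\kappa$-regular, let $\pi_i:\cA\to B(\cK_i)$ be completely bounded representations, and let $\delta:\cA\to B(\cK_2,\cK_1)$ be completely bounded with $\delta(ab)=\pi_1(a)\delta(b)+\delta(a)\pi_2(b)$. Then $\delta(a)=\pi_1(a)T-T\pi_2(a)$ for some $T$ with $\|T\|\le\kappa\|\delta\|_{cb}$.

{\rm(c)} Every completely bounded representation $\pi$ of a $\kappa$-regular algebra has the complete reduction property, with projection constant $1+\kappa\|\pi\|_{cb}$.
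\end{lem}

\begin{proof}
(a) The subspace $\{(\eps\zeta,m\zeta)\}$ is invariant for $\cB$. An idempotent onto it which commutes with $\cB$ has the form $\left[\begin{smallmatrix}\eps x&\eps y\\ mx&my\end{smallmatrix}\right]$ with $\eps x+ym=1$. We may take its entries to have norm at most $K$. Since $m-mym=\eps mx$, the matrix $y$ is as required.

(b) Given finitely many $a_j\in\cA$, $\zeta_j\in\cK_2$ and $\eta_j\in\cK_1$, put
\[
\rho(T)=\sum_j\ip{(\pi_1(a_j)T-T\pi_2(a_j))\zeta_j}{\eta_j},\qquad s=\sum_j\ip{\delta(a_j)\zeta_j}{\eta_j}.
\]
By the Hahn--Banach theorem it suffices to prove that $|s|\le\kappa\|\delta\|_{cb}\|\rho\|$. Write $\rho(T)=\ip{Tu}{v}$, where $u$ and $v$ are finite columns of vectors, the entries of $u$ are linearly independent, and $\|u\|\|v\|=\|\rho\|$. Extend $u$ to a linearly independent column $Z=(u,u')$ whose span contains all $\zeta_j$ and $\pi_2(a_j)\zeta_j$. With $a=\diag(a_j)$, there are scalar matrices $\alpha,\beta$ such that $\zeta=\alpha Z$ and $\pi_2(a)\zeta=\beta Z$. Split $m=a\alpha-\beta=(m_1,m_2)$ according to $(u,u')$. Then $\pi_2(m)Z=0$, $s=\ip{\delta(m)Z}{\eta}$ and $\rho(T)=\ip{\pi_1(m)TZ}{\eta}$. By linear independence,
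\[
\pi_1(m_1)^*\eta=v,\qquad\pi_1(m_2)^*\eta=0 .
\]
Let $y$ be an $\eps^2$-quasi-inverse of $m_2$, and put $f=1-m_2y$ and $m'=fm_1$. Then $\pi_1(f)^*\eta=\eta$ and $fm_2=O(\eps^2)$. Hence $\pi_2(m')u=O(\eps^2)$, $\pi_1(m')^*\eta=v$ and
\[
s=\ip{\delta(fm)Z}{\eta}=\ip{\delta(m')u}{\eta}+O(\eps^2).
\]
Let $y'$ be an $\eps$-quasi-inverse of $m'$ and $g=y'm'$. Then $\|g\|\le\kappa$, $m'g=m'+O(\eps)$ and $\pi_2(g)u=O(\eps)$. Therefore
\[
s=\ip{\delta(m'g)u}{\eta}+O(\eps)=\ip{\delta(g)u}{v}+O(\eps),
\]
and we let $\eps\to0$.

(c) Relative to an invariant subspace of the amplification and its orthogonal complement, the off-diagonal entry of $\pi$ is a map $\delta$ as in (b). The idempotent $\left[\begin{smallmatrix}1&T\\0&0\end{smallmatrix}\right]$ commutes with $\pi$.
\end{proof}

It follows that a weak$^*$-closed algebra $\cA$ has the complete reduction property if and only if it is regular. If $K$ is a projection constant, then $\cA=\cA''$ and $\cA'$ are both $(K+3)$-regular.

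\begin{lem}\label{lemRange}
Let $\cA$ be weak$^*$-closed and $\kappa$-regular.

{\rm(a)} Every weak$^*$-closed two-sided ideal is generated by a central idempotent of norm at most $\kappa$.

{\rm(b)} Let $\pi$ be a normal representation with $\|\pi\|_{cb}\le M$ and kernel $(1-z)\cA$. Then $\pi(\cA)=\pi(\cA)''$, and the inverse of $\pi|_{z\cA}$ has completely bounded norm at most $4\kappa^2(\kappa+1)M$.
\end{lem}

\begin{proof}
(a) If $m$ is a row over the ideal and $y$ is an $\eps$-quasi-inverse, then $my$ lies in the ideal. These elements form a left approximate identity bounded by $\kappa$, and columns give a right one. Their weak$^*$ cluster points give a unit for the ideal, which is necessarily central.

(b) Let $a_0\in\bbM_n(\cA)$ with $\|\pi(a_0)\|\le s$. Suppose that $\|\pi(a_k)\|\le2^{-k}s$. Put $\eps_k=2^{1-k}\kappa Ms$ and $a_{k+1}=a_ky_ka_k$, where $y_k$ is an $\eps_k$-quasi-inverse of $a_k$. Then $\|\pi(a_{k+1})\|\le2^{-k-1}s$ and $\|a_{k+1}-a_k\|\le\kappa\eps_k$. So $(a_k)$ converges to an element of the kernel within $4\kappa^2Ms$ of $a_0$. This proves the estimate. The range of $\pi$ is closed, hence weak$^*$-closed, and it equals its bicommutant by Lemma~\ref{lemReg}(c).
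\end{proof}

\subsection{Geometric means}

For positive invertible operators $p,q$ put
\[
p\#q=p^{1/2}(p^{-1/2}qp^{-1/2})^{1/2}p^{1/2},\qquad d(p,q)=\inf\{t:e^{-t}p\le q\le e^tp\}.
\]
The mean is monotone in each variable \cite{KA}, and so
\begin{equation}\label{eqMean}
d(p\#q,p'\#q')\le\tfrac12d(p,p')+\tfrac12d(q,q').
\end{equation}
Let $\Omega_R=\{p:e^{-R}\le p\le e^R\}$. A subset of $\Omega_R$ is \emph{$\#$-convex} if it is non-empty, strongly closed and closed under $\#$.

\begin{lem}\label{lemFIP}
{\rm(a)} A downward directed family of $\#$-convex subsets of $\Omega_R$ has non-empty intersection.

{\rm(b)} If a $\#$-convex set is invariant under conjugation by an abelian group of unitaries, then it contains a fixed point.
\end{lem}

\begin{proof}
(a) For $p,q\in\Omega_R$ and $r=p^{-1/2}qp^{-1/2}$, we have
\begin{equation}\label{eqAMGM}
\tfrac12(p+q)-p\#q=\tfrac12p^{1/2}(1-r^{1/2})^2p^{1/2}\ge c\,(p-q)^2
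\end{equation}
with $c>0$ depending only on $R$. Let $Z$ be the intersection of the weak$^*$ closures of the given sets. It is non-empty and compact, so it has an element $p$ which is minimal for the operator order. Choose a net $(p_\alpha)$, eventually in each of the sets, such that $p_\alpha\to p$ and $p_\alpha^2\to s$ weak$^*$. Then $s\ge p^2$. Taking cluster points of $p_\alpha\#p_\beta$, first in $\alpha$ and then in $\beta$, we get from \eqref{eqAMGM} an element of $Z$ below $p-2c(s-p^2)$. Thus $s=p^2$. So $p_\alpha\to p$ strongly, and $p$ lies in each set.

(b) Let $\theta$ be one of the conjugations, and fix $p_0$ in the set. Put $f_0(p)=p_0$ and $f_{k+1}(p)=f_k(p)\#\theta(p)$. By \eqref{eqMean}, $f_k$ is a strict contraction for $d$, and its fixed point satisfies $d(p,\theta(p))\le2^{1-k}R$. The points satisfying this inequality thus form a $\#$-convex set. By (a), the fixed points of $\theta$ form a $\#$-convex set too, and it is invariant under the group. Induction and another application of (a) finish the proof.
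\end{proof}

\section{Invariant inner products and nests}\label{secNest}

In this section and the next, $\cA$ and $\cB$ are $\kappa$-regular algebras on $\cH\ne0$, each the commutant of the other. The constants $C_1,C_2$ depend only on $\kappa$. Our aim here is to prove two estimates. The first bounds certain inner products, and the second bounds the splitting of a nest independently of its length.

For positive invertible $p$ write $\ip{\xi}{\eta}_p=\ip{p\xi}{\eta}$. Let $\cP$ be the set of those $p$ for which $\cB$ acts completely contractively on $(\cH,\ip{\cdot}{\cdot}_p)$. A \emph{disc} is a norm continuous function $F$ from the closed unit disc to the invertible operators, analytic in the interior. Its \emph{centre} is $F(0)^*F(0)$, and its \emph{boundary values} are the operators $F(z)^*F(z)$ with $|z|=1$. We call a set $\cQ$ of positive invertible operators \emph{stable} if
\begin{enumerate}
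\item[(S1)] $g^*pg\in\cQ$ for $p\in\cQ$ and $g\in GL(\cA)$;
\item[(S2)] $\cQ$ contains the centre of every disc with boundary values in $\cQ$;
\item[(S3)] $\cQ$ is closed under $\#$;
\item[(S4)] $\cQ\cap\Omega_R$ is strongly closed for every $R$.
\end{enumerate}
The set $\cP$ is stable. Indeed, (S1) and (S4) are clear. Property (S2) is the maximum principle for $F(z)bF(z)^{-1}$, where $b\in\bbM_n(\cB)$. Property (S3) is the three lines theorem for the same expression with $F(z)=(p^{-1/2}qp^{-1/2})^zp^{1/2}$ and $0\le\Re z\le1/2$.

The next proof starts from a commutator estimate of Rochberg--Weiss type \cite{RW}.

\begin{prop}\label{propTrans}
For each $p\in\cP$ there is $g\in GL(\cA)$ with $g^*pg\in\Omega_{C_1}$, where $C_1=5\kappa$.
\end{prop}

\begin{proof}
Let $q\in\cP$, and let $b\in\bbM_n(\cB)$ be a contraction. Then $\|q^zbq^{-z}\|\le1$ for $0\le\Re z\le1/2$, and Cauchy's estimate at $z=1/4$ gives $\|[\log q,\,q^{1/4}bq^{-1/4}]\|\le4$. By Lemma~\ref{lemReg}(b) there is $T$ with $\|T\|\le4\kappa$ such that $a=q^{-1/4}(\log q-T)q^{1/4}$ lies in $\cB'=\cA$. Note that
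\begin{equation}\label{eqqa}
qa=q\log q-q^{3/4}Tq^{1/4}.
\end{equation}

Let $R=\inf_g\|\log(g^*pg)\|$, and suppose that $R>4\kappa$. Apply the above to a minimizing sequence, and pass to the $C^*$-algebra $\ell^\infty(B(\cH))/c_0(B(\cH))$. We obtain elements $q,T,a$ satisfying \eqref{eqqa}, with $\|\log q\|=R$ and $\|T\|\le4\kappa$. Moreover, $q_t=(1-ta)^*q(1-ta)$ satisfies $\|\log q_t\|\ge R$ for all small $t>0$. So along a sequence $t\to0$ there are states $\omega_t$ such that either $\omega_t(q_t)\ge e^R\ge\omega_t(q)$ for every $t$, or $\omega_t(q_t)\le e^{-R}\le\omega_t(q)$ for every $t$. Let $\omega$ be a cluster point.

In the first case $\omega(q)=e^R$ and $\Re\omega(qa)\le0$. But $q$ is then in the multiplicative domain of $\omega$, so $\omega(qa)=e^R(R-\omega(T))$, which has positive real part. In the second case $\Re\omega(qa)\ge0$, while $\omega(qa)=e^{-R}(-R-\omega(T))$. Both cases are impossible, and so $R\le4\kappa$.
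\end{proof}

Splitting a nest one subspace at a time gives a bound which grows with its length. A variational argument removes this dependence.

\begin{prop}\label{propNest}
Let $\cC\subset B(\cK)$ have projection constant $K$. Let $0=V_0\subset\dots\subset V_n=\cK$ be invariant subspaces, and let $\lambda_1,\dots,\lambda_n\in\{0,1\}$. Then there is $a\in\cC'$ with $\|a\|\le K$ which leaves each $V_k$ invariant and acts as $\lambda_k$ on $V_k/V_{k-1}$.
\end{prop}

\begin{proof}
Let $\cS$ be the weak$^*$-closed affine space of all such $a$, with no condition on the norm. For $g\in GL(\cC')$, choose idempotents $e_k\in\cC'$ onto $gV_k$ of norm at most $K$. Then $\sum_k\lambda_k(e_k-e_{k-1})\in g\cS g^{-1}$. Hence
\[
c=\sup_g\dist(0,g\cS g^{-1})\le2nK .
\]
We show that $c\le K$. Below, implied constants depend only on $n$ and $K$.

Let $\delta>0$ be small. After conjugating the nest, we may assume that $\dist(0,\cS)>c-\delta^2$. So there is a normal functional $\psi$ on $\cC'$, of norm at most one, which is constant on $\cS$ with value greater than $c-\delta^2$. For each contraction $x\in\cC'$ there is $a\in\cS$ with $\|e^{\delta x}ae^{-\delta x}\|\le c$. Then $\|a\|\le2c$, and
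\[
c\ge\Re\psi(e^{\delta x}ae^{-\delta x})\ge c+\delta\Re\psi([x,a])-O(\delta^2).
\]
Thus $\Re\psi([x,a])\le O(\delta)$. The set $\{a\in\cS:\|a\|\le2c\}$ is convex and weak$^*$-compact. By the minimax theorem it contains a single $a$ with $|\psi([x,a])|=O(\delta)$ for all contractions $x$.

We have $a^n(1-a)^n=0$. Fix a polynomial $f$ congruent to $0$ modulo $z^n$ and to $1$ modulo $(z-1)^n$. Then $e=f(a)$ is an idempotent in $\cS$. Since $[x,a^k]=\sum_{j<k}[a^jxa^{k-1-j},a]$, we also have $|\psi([x,e])|=O(\delta)\|x\|$. Let $e'\in\cC'$ be an idempotent of norm at most $K$ with the same range as $e$. Then $e-e'=[e',e]$, and so
\[
c-\delta^2<\psi(e)\le|\psi(e')|+O(\delta)\le K+O(\delta).\qedhere
\]
\end{proof}

\begin{cor}\label{corSec}
Let $\cK$ carry a completely contractive representation of a $\kappa$-regular algebra, with invariant subspaces $0=V_0\subset\dots\subset V_n=\cK$. Put $G_k=V_k/V_{k-1}$ and $G=\bigoplus_kG_k$. There is a module map $S:G\to\cK$ with $\|S\|\le4(\kappa+1)^2$ whose restriction to $G_k$ is a right inverse of the quotient map $V_k\to G_k$.
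\end{cor}

\begin{proof}
The module $\cK\oplus G$ has projection constant $K=\kappa+1$. Its invariant subspaces $V_k\oplus G_1\oplus\dots\oplus G_k$ have successive quotients $G_k\oplus G_k$. Refine this nest by inserting the preimages of the graphs $\{(\zeta,2K\zeta):\zeta\in G_k\}$. By Proposition~\ref{propNest} there is a module map $a$ of norm at most $K$ which preserves the nest and induces on each $G_k\oplus G_k$ an idempotent onto the graph. This idempotent has the form $\left[\begin{smallmatrix}x_k&y_k\\2Kx_k&2Ky_k\end{smallmatrix}\right]$ with $x_k+2Ky_k=1$. So $\|x_k\|\le1/2$ and $\|y_k^{-1}\|\le4K$. Take $S=a_{12}\diag(y_k^{-1})$, where $a_{12}:G\to\cK$ is the corner of $a$.
\end{proof}

Let $\cT_n\subset\bbM_n(\cB)$ be the algebra of upper triangular matrices. We use the nest estimate in the following form.

\begin{lem}\label{lemCut}
Let $\zeta_0\in\cH$ be a unit vector. Let $b\in\bbM_n(\cB)$ have rows $m_1,\dots,m_n$, with $\frac1n\sum_j\|m_j^*\zeta_0\|^2\le4$. Then there is $a\in\cT_n$ such that
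\[
\|a\|\le C_2,\qquad\|ab\|\le C_2,\qquad\Big|\frac1n\sum_j\ip{a_{jj}\zeta_0}{\zeta_0}\Big|\ge\frac34 .
\]
\end{lem}

\begin{proof}
Give $\cH^n$ the norm $(\|\zeta\|^2+\|b^*\zeta\|^2)^{1/2}$. The algebra $\cA^*$ acts completely contractively for it. Apply Corollary~\ref{corSec}, with $V_k$ the vectors supported on the last $k$ coordinates. We get a lower triangular $S\in\bbM_n(\cB^*)$, with diagonal entries $1$, such that
\[
\|S\zeta\|^2+\|b^*S\zeta\|^2\le16(\kappa+1)^4\sum_j\big(\|\zeta_j\|^2+\|m_j^*\zeta_j\|^2\big).
\]
Let $y_j$ be an $8\kappa$-quasi-inverse of $m_j$, and put $d_j=1-m_jy_j$. Then $\|d_j\|\le\kappa+1$, $\|d_jm_j\|\le8\kappa^2$ and $|1-\ip{d_j\zeta_0}{\zeta_0}|\le\frac18\|m_j^*\zeta_0\|$. The matrix $a=\diag(d_j)S^*$ has the required properties.
\end{proof}

\section{An extremal problem}\label{secExt}

The goal of this section is Theorem~\ref{thmFlat}. It provides a new inner product, together with a family of operators built from $\cB$ which commute with both $\cA$ and its new adjoint. No trace is involved yet.

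\subsection{Admissible triples}

Let $\cH_n$ be the space of $n\times n$ matrices $\xi=(\xi_{ij})$ over $\cH$, with $\|\xi\|^2=\frac1n\sum\|\xi_{ij}\|^2$. Operators on $\cH$ act entrywise. A matrix $b\in\bbM_n(\cB)$ acts on the \emph{second} index, by $(b\xi)_{ij}=\sum_kb_{jk}\xi_{ik}$. Matrices over $\cA$, and the matrices called $P$, $G$ and $w$ below, act on the \emph{first} index. In particular $\bbM_n(\cA)$ and $\bbM_n(\cB)$ commute.

We identify $\cH$ with the constant diagonal matrices in $\cH_n$. The orthogonal projection onto $\cH$ is $E\xi=\frac1n\sum\xi_{ii}$. Direct sums of vectors are block diagonal matrices. For $\xi\in\cH_n$ and $\xi'\in\cH_m$, we have in $\cH_{nm}$
\begin{equation}\label{eqIndep}
\ip{\xi\otimes1_m}{1_n\otimes\xi'}=\ip{E\xi}{E\xi'}.
\end{equation}

Fix a unit vector $\zeta_0\in\cH$. A \emph{triple} of size $n$ is $T=(b,\xi,\eta)$, with $b\in\bbM_n(\cB)$ and $\xi,\eta\in\cH_n$. Its functional on $\bbM_n(\cB)$ is
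\[
\psi_T(c)=\ip{cb\xi}{\eta}.
\]
Put $\psi_0(c)=\ip{c\zeta_0}{\zeta_0}$. We call $T$ \emph{admissible} if, for some scalar unitary $u\in\bbM_n(\cB)$, the restriction of $\psi_T-\psi_0$ to $u\cT_nu^*$ has norm less than $1/(4C_2)$. The triple $(1,\zeta_0,\zeta_0)$ is admissible. Note that $\psi_0$ and $\|b^*\zeta_0\|$ are unchanged by conjugation with scalar unitaries.

\begin{lem}\label{lemAdm}
{\rm(a)} A direct sum of admissible triples is admissible.

{\rm(b)} Let $T(z)$, $|z|=1$, be triples of size $n$. Suppose that $\psi_{T(z)}$ extends to a continuous function $\Psi$ on the closed disc, analytic inside, and that $\Psi(0)$ is the functional of an admissible triple. Then $\bigoplus_{z^N=1}T(z)$ is admissible for all large $N$.

{\rm(c)} If $(b,\xi,\eta)$ is admissible and $\|b^*\zeta_0\|\le2$, then $\|\xi\|\|\eta\|\ge1/(2C_2)$.
\end{lem}

\begin{proof}
(a) The functional of a direct sum is a convex combination of the functionals of the summands, evaluated on the diagonal blocks.

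(b) The functional of the direct sum is $c\mapsto\frac1N\sum_z\Psi(z)(c_{zz})$. Up to a uniformly small error, we may replace $\Psi$ by a polynomial of degree $D$ with the same value at $0$. Let $u$ be a unitary witnessing admissibility for $\Psi(0)$. Conjugate by the tensor product of $u$ and the Fourier matrix, so that $c_{zz}=\frac1N\sum_{r,s}z^{s-r}uc'_{rs}u^*$. If $c'$ is upper triangular, then only $r\le s$ occur, and $c'_{rr}\in\cT_n$. Averaging over $z$ kills the terms with $0<s-r<N-D$. What remains is $\frac1N\sum_r\Psi(0)(uc'_{rr}u^*)$, together with at most $D^2$ terms of size $O(\|c'\|/N)$.

(c) Apply Lemma~\ref{lemCut} to $u^*bu$. The resulting $a$ satisfies $\frac12\le|\psi_T(uau^*)|\le C_2\|\xi\|\|\eta\|$.
\end{proof}

\subsection{The choice of an inner product}

Let $L>0$, and let $P=\diag(p_1,\dots,p_n)$ have positive invertible entries. For a triple of size $n$ put
\[
r=b^*\zeta_0-\zeta_0,\qquad J_P(T)=\ip{P\xi}{\xi}+\ip{P^{-1}\eta}{\eta}+L\|r\|^2 .
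\]
We write $J_p$ when all entries equal $p$. On a direct sum, $J$ is the average of its values on the summands, weighted by size. For $\cG\subset\cP$, let $v_L(\cG)$ be the infimum of $J_P(T)$ over all admissible $T$ and all $P$ with entries in $\cG$. Write $v_L(p)=v_L(\{p\})$.

\begin{prop}\label{propMin}
There is a non-empty stable set $\cQ\subset\cP$ on which $p\mapsto v_L(p)$ is constant for every $L$.
\end{prop}

\begin{proof}
By Proposition~\ref{propTrans}, every non-empty stable subset of $\cP$ meets $\Omega_{C_1}$ in a $\#$-convex set. So Lemma~\ref{lemFIP}(a) and Zorn's lemma give a minimal non-empty stable set $\cQ\subset\cP$. Fix $L$ and $p\in\cQ$. By Zorn's lemma there is a maximal $\cG\subset\cQ$ with $p\in\cG$ and $v_L(\cG)=v_L(p)$. We claim that $\cG$ is stable. It then equals $\cQ$, so that $v_L(q)\ge v_L(p)$ for all $q\in\cQ$, and the proposition follows by symmetry.

Let $q$ be obtained from $\cG$ by one of the operations (S1)--(S4). It suffices to show that $J_P(T)\ge v_L(\cG)$ whenever $T=(b,\xi,\eta)$ is admissible and $P$ has entries in $\cG\cup\{q\}$. For (S4) this follows by continuity.

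For the other operations, given an invertible $g\in B(\cH)$, let $G$ be the diagonal matrix with entry $g$ where $p_i=q$ and $1$ elsewhere. Put
\[
T^g=(b,G\xi,(G^{-1})^*\eta),\qquad P^g=(G^{-1})^*PG^{-1}.
\]
Then $J_{P^g}(T^g)=J_P(T)$ and $\psi_{T^g}(c)=\ip{G^{-1}cbG\xi}{\eta}$.

For (S1), let $q=g^*p'g$ with $p'\in\cG$ and $g\in GL(\cA)$. Then $\psi_{T^g}=\psi_T$, and $P^g$ has entries in $\cG$.

For (S2), let $q$ be the centre of a disc $F$, and put $g(z)=F(z)^{-1}F(0)$. By Lemma~\ref{lemAdm}(b), $\bigoplus_{z^N=1}T^{g(z)}$ is admissible for large $N$. The matrix $P^{g(z)}$ is obtained from $P$ by replacing $q$ with $F(z)^*F(z)$. If these boundary values lie in $\cG$, we are done.

For (S3), let $q=p'\#p''$ with $p',p''\in\cG$, and put $s=p'^{-1/2}p''p'^{-1/2}$. Let $\chi$ be the indicator function of the upper half circle. Use the disc $F(z)=s^{h(z)}p'^{1/2}$, where $h$ is a polynomial, $h(0)=1/4$, and $2\Re h$ is a Fej\'er mean of $\chi$ on the circle. Its centre is $q$. In the preceding argument, replace the boundary value at $z$ by $p''$ if $\chi(z)=1$, and by $p'$ otherwise. This multiplies $J_{P^{g(z)}}$ by at most $\exp(\|\log s\|\,|2\Re h(z)-\chi(z)|)$. The average of this factor over the roots of unity can be made arbitrarily close to $1$, so the inequality holds here too.
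\end{proof}

From now on we fix $\cQ$, write $v_L$ for the constant value, and fix $p\in\cQ\cap\Omega_{C_1}$. A triple is \emph{$\delta$-optimal} for $q\in\cQ$ if it is admissible and $J_q(T)\le v_L+\delta$. We always take $\delta\le1$.

We still have to choose $L$. The triple $(1,\zeta_0,\zeta_0)$ shows that $v_L\le2e^{C_1}$. By Lemma~\ref{lemAdm}(c) there is thus $c_0\in(0,1)$, independent of $L$, such that $\ip{\xi}{\xi}_p\ge c_0$ whenever $T$ is $\delta$-optimal for $p$ and $\|r\|\le1$. Also, every $\delta$-optimal triple satisfies
\begin{equation}\label{eqr}
L\|r\|^2\le2(v_L-v_{L/2}+\delta).
\end{equation}
Since $v_L$ is increasing and bounded, we can fix $L\ge1$ such that
\begin{equation}\label{eqL}
2(\kappa+1)(v_L-v_{L/2})<c_0 .
\end{equation}

\subsection{Almost optimal triples}

Below, implied constants never depend on the size of a triple.

\begin{lem}\label{lemFOC}
If $T$ is $\delta$-optimal for $p$, then for all $c\in\bbM_n(\cB)$,
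\[
\ip{c\xi}{\xi}_p=L\ip{cr}{\zeta_0+r}+O(\sqrt\delta)\|c\| .
\]
\end{lem}

\begin{proof}
Let $\|c\|\le1$ and $|t|\le1$. The triple $(be^{-tc},e^{tc}\xi,\eta)$ has the same functional as $T$, so it is admissible. The value of $J_p$ on it is
\[
J_p(T)+2\Re\big(t\ip{c\xi}{\xi}_p-tL\ip{cr}{\zeta_0+r}\big)+O(|t|^2).
\]
Take $|t|=\sqrt\delta$, with a suitable argument.
\end{proof}

\begin{lem}\label{lemDisc}
Let $q\in\cQ$, $x\in\cA$ and $x^\dagger=q^{-1}x^*q$. For small $\eps>0$ there are $q[x,\eps]\in\cQ$ and, for each scalar unitary matrix $w$, an invertible operator $U(w)$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $q[x,\eps]=q\big(1+\eps^2(x^\dagger x-xx^\dagger)+O(\eps^4)\big)$.
\item[\rm(b)] $U(w)=1+\eps(w^*x-wx^\dagger)+O(\eps^2)$.
\item[\rm(c)] If $(b,\xi,\eta)$ has the size of $w$ and is $\delta$-optimal for $q[x,\eps]$, then for all large $N$ the triple $\bigoplus_{z^N=1}\big(b,U(zw)\xi,(U(zw)^{-1})^*\eta\big)$ is $\delta$-optimal for $q$.
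\end{enumerate}
The estimates are uniform when $\|x\|$ and $\|\log q\|$ stay bounded.
\end{lem}

\begin{proof}
By the contraction principle, the equation $s=1+\eps^2x^\dagger x-\eps^2xs^{-1}x^\dagger$ has a solution $s=s^\dagger$ close to $1$. Put $q'=q[x,\eps]=qs$ and $y=\eps s^{-1}x^\dagger$. Multiplying out gives
\[
(1+\eps w^*x)^*\,q\,(1+\eps w^*x)=(1+wy)^*\,q'\,(1+wy).
\]
So the disc $q'^{1/2}(1+zy)$ has boundary values in $\cQ$ by (S1), and $q'\in\cQ$ by (S2). Put $U(w)=(1+\eps w^*x)(1+wy)^{-1}$. Then (a) and (b) hold, and $U(w)^*qU(w)=q'$. Hence each summand in (c) has $J_q$ equal to $J_{q'}(b,\xi,\eta)$. Since $w^*x$ commutes with $\bbM_n(\cB)$, its functional is
\[
c\mapsto\ip{(1+zwy)\,cb\,(1+zwy)^{-1}\xi}{\eta}.
\]
This is analytic in $z$, and Lemma~\ref{lemAdm}(b) applies.
\end{proof}

In what follows, $\dagger$ denotes the adjoint for $\ip{\cdot}{\cdot}_p$. For $\xi\in\cH_n$, $\xi'\in\cH_m$, $c\in\bbM_n(\cB)$ and $c'\in\bbM_m(\cB)$, put
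\[
\Phi_x(c,\xi;c',\xi')=\ip{Ecx^\dagger\xi}{Ec'^\dagger\xi'}_p-\ip{Ec\xi}{Ec'^\dagger x\xi'}_p .
\]
The next lemma is the maximum principle mentioned in the introduction. Moving along the circle in Lemma~\ref{lemDisc} changes $\xi$ but not $r$, so Lemma~\ref{lemFOC} forces the resulting functionals on $\cB$ to be almost constant.

\begin{lem}\label{lemPhi}
If $(b,\xi,\eta)$ and $(b',\xi',\eta')$ are $\delta$-optimal for $p[x,\eps]$, then
\[
|\Phi_x(c,\xi;c',\xi')|=O\big(\eps+\sqrt\delta/\eps\big)\|c\|\|c'\| .
\]
\end{lem}

\begin{proof}
First let $(B,\Xi,\mathrm H)$ be any triple which is $\delta$-optimal for $p[x,\eps]$. Let $w$ be a scalar unitary and $C$ a contraction over $\cB$, both of its size. Apply Lemma~\ref{lemFOC} to the triple of Lemma~\ref{lemDisc}(c) and the matrix $\bigoplus_z\bar zC$. The term involving $r$ averages to zero, so
\[
\frac1N\sum_{z^N=1}\bar z\,\ip{CU(zw)\Xi}{U(zw)\Xi}_p=O(\sqrt\delta).
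\]
By Lemma~\ref{lemDisc}(b), and since $C$ commutes with $x$ and $w$, the inner product equals $\ip{C\Xi}{\Xi}_p+\eps z\ip{w[x^\dagger,C]\Xi}{\Xi}_p+O(\eps^2)$. Therefore
\begin{equation}\label{eqComm}
\ip{w[x^\dagger,C]\Xi}{\Xi}_p=O\big(\eps+\sqrt\delta/\eps\big).
\end{equation}

Now take the direct sum of $m$ copies of the first triple and $n$ copies of the second. It is $\delta$-optimal, and after relabelling the indices its vector is $\Xi=(\xi\otimes1_m)\oplus(1_n\otimes\xi')$. We may assume that $c$ and $c'$ are contractions. Let $w$ interchange the two blocks. Let $C$ have $(1\otimes c')(c\otimes1)$ in its lower left block and zeros elsewhere. By \eqref{eqIndep}, the left side of \eqref{eqComm} is $-\frac12\Phi_x(c,\xi;c',\xi')$.
\end{proof}

Given sizes $(n_i)_{i\in I}$ and an ultrafilter $\cU$ on $I$, let $\bH$ be the Hilbert space ultraproduct of the spaces $\cH_{n_i}$. The $\ell^\infty$-products
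\[
\bA=\prod_i\bbM_{n_i}(\cA),\qquad\bB=\prod_i\bbM_{n_i}(\cB)
\]
act on $\bH$, as does $B(\cH)$. We regard $\cH$ as a subspace of $\bH$. The projection $E$ onto it sends $(\xi_i)$ to the weak limit of $E\xi_i$, and it commutes with $B(\cH)$. Let $\cD\subset B(\cH)$ be the algebra generated by $\cA$ and $\cA^\dagger$.

\begin{thm}\label{thmFlat}
There are an ultraproduct $\bH$ as above and vectors $\xi,r\in\bH$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\ip{c\xi}{\xi}_p=L\ip{cr}{\zeta_0+r}$ for all $c\in\bB$, and $(\kappa+1)L\|r\|^2<\ip{\xi}{\xi}_p$.
\item[\rm(b)] Let $\cK=\overline{\cD\xi}$, and let $Q$ be the projection onto $\cK$ which is orthogonal for $\ip{\cdot}{\cdot}_p$. Then $Qc'Ec|_\cK$ commutes with $\cD$ for all $c,c'\in\bB$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: flat nets.} For $x\in\cA$ put $\mu_x=x^\dagger x-xx^\dagger$ and
\[
D_x(T)=\ip{p\mu_x\xi}{\xi}-\ip{\mu_xp^{-1}\eta}{\eta}.
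\]
By Lemma~\ref{lemDisc}(a), as long as $J_p(T)$ stays bounded,
\begin{equation}\label{eqD}
J_{p[x,\eps]}(T)=J_p(T)+\eps^2D_x(T)+O(\eps^4).
\end{equation}
Call a net $(T_j)$ of admissible triples \emph{flat} if $J_p(T_j)\to v_L$ and $D_x(T_j)\to0$ for all $x\in\cA$. For every small $\eps$, such a net is eventually $O(\eps^4)$-optimal for $p[x,\eps]$. By Lemma~\ref{lemPhi}, any two flat nets and any bounded families $(c_j)$, $(c'_l)$ satisfy
\begin{equation}\label{eqFlat}
\Phi_x(c_j,\xi_j;c'_l,\xi'_l)\to0\qquad(j,l\to\infty).
\end{equation}

Let $Y\subset\cA$ be finite. Starting from $p$, apply the operation $q\mapsto q[x,\eps]$ once for each $x\in Y$. This gives
\[
p_Y=p\Big(1+\eps^2\sum_{x\in Y}\mu_x+O(\eps^4)\Big)\in\cQ,
\]
with constants depending on $Y$. If $T$ is $\eps^4$-optimal for $p_Y$, then $J_p(T)+\eps^2\sum_{x\in Y}D_x(T)\le v_L+O(\eps^4)$. Since $J_p(T)\ge v_L$, we get $J_p(T)=v_L+O(\eps^2)$ and $\sum_{x\in Y}D_x(T)\le O(\eps^2)$. On the other hand $J_{p[x,\sqrt\eps]}(T)\ge v_L$, so \eqref{eqD} gives $D_x(T)\ge-O(\eps)$. Thus $D_x(T)=O(\eps)$ for every $x\in Y$.

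Order the finite sets $Y$ by inclusion. Choose $\eps=\eps_Y$ small enough, and put $\delta_Y=\eps_Y^4$. Then $p_Y\in\Omega_{C_1+1}$, $p_Y\to p$ in norm, and \emph{every} net of triples which are $\delta_Y$-optimal for $p_Y$ is flat.

\emph{Step 2: words.} Let $X\subset\cA$ be a non-empty finite set, and let $x_1,\dots,x_k$ be a list which runs through $X$ exactly $|X|$ times. Every word $d$ of length at most $|X|$ in $X\cup X^\dagger$ can be written as $y_1\cdots y_k$, with $y_l\in\{1,x_l,x_l^\dagger\}$. For small $t>0$ put $q_0=p_Y$ and $q_l=q_{l-1}[x_l,t]$, and let $U_l$ be the corresponding function from Lemma~\ref{lemDisc}. Choose a triple $T_{X,Y}$ which is $\delta_Y$-optimal for $q_k$, and let $\xi_{X,Y}$ and $r_{X,Y}$ be its vectors. Applying Lemma~\ref{lemDisc}(c) $k$ times with $w=1$, we get a triple which is $\delta_Y$-optimal for $p_Y$ and has vector
\[
\Xi_{X,Y}=\bigoplus_{z_1,\dots,z_k}U_1(z_1)\cdots U_k(z_k)\,\xi_{X,Y}.
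\]
Here $z_l$ runs over the $N_l$-th roots of unity, for some $N_l\ge3$. For fixed $X$ and $t$, these triples form a flat net indexed by $Y$.

For a word $d$ as above, let $\chi_l(z)$ be $1$, $z/t$ or $-\bar z/t$, according as $y_l$ is $1$, $x_l$ or $x_l^\dagger$. Put
\[
d_{X,Y}=\prod_{l=1}^k\Big(\frac1{N_l}\sum_{z_l}\chi_l(z_l)U_l(z_l)\Big).
\]
By Lemma~\ref{lemDisc}, we can choose $t$, depending only on $X$, so that $\|q_k-p_Y\|\le1/|X|$ and $\limsup_Y\|d_{X,Y}-d\|\le1/|X|$ for all these words. If $c$ is a matrix over $\cB$ of the size of $T_{X,Y}$, then $\tilde c=\bigoplus\chi_1(z_1)\cdots\chi_k(z_k)c$ has norm at most $t^{-k}\|c\|$. Moreover, for $y\in B(\cH)$,
\[
E\,\tilde c\,y\,\Xi_{X,Y}=E\,c\,y\,d_{X,Y}\xi_{X,Y}.
\]
The same identity holds for the adjoints, if we conjugate the scalars in $\tilde c$. So \eqref{eqFlat} shows that, for fixed $X,X'$, words $d,d'$ and bounded families $c,c'$,
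\begin{equation}\label{eqWords}
\Phi_x\big(c_{X,Y},\,d_{X,Y}\xi_{X,Y};\ c'_{X',Y'},\,d'_{X',Y'}\xi_{X',Y'}\big)\to0\qquad(Y,Y'\to\infty).
\end{equation}

\emph{Step 3: the limit.} Fix a cofinal ultrafilter on the finite subsets of $\cA$. Let $\cU$ be the ultrafilter on pairs $(X,Y)$ corresponding to the iterated limit $\lim_X\lim_Y$. Put $\xi=(\xi_{X,Y})$ and $r=(r_{X,Y})$. We have $\lim_\cU J_p(T_{X,Y})=v_L$. So (a) follows from Lemma~\ref{lemFOC}, \eqref{eqr}, \eqref{eqL} and the choice of $c_0$.

In each inner product in \eqref{eqWords}, one vector depends only on $(X,Y)$ and the other only on $(X',Y')$. We may thus take weak limits separately, first in $Y,Y'$ and then in $X,X'$. This gives
\[
\ip{c'Ec\,x^\dagger d\xi}{d'\xi}_p=\ip{c'Ec\,d\xi}{xd'\xi}_p
\]
for all words $d,d'$. Hence $Qc'Ec|_\cK$ commutes with $x^\dagger$. It also commutes with $x$, because each of its factors does.
\end{proof}

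\section{Algebras with traces}\label{secTr}

The operators in Theorem~\ref{thmFlat}(b) might all be zero. We show in this section that a trace prevents this, and that a single non-zero one yields a self-adjoint representation. We keep the notation of that theorem. Unless a subscript $p$ appears, inner products and adjoints are the original ones.

\begin{lem}\label{lemIdem}
Let $\zeta,\zeta'\in\bH^m$ satisfy $\ip{c\zeta}{\zeta'}=0$ for all $c\in\bB$. Then there is $e\in\bbM_m(\bA)$ with $e\zeta=\zeta$ and $e^*\zeta'=0$. In particular, $\ip{t\zeta}{\zeta'}=0$ for every $t\in B(\bH)$ commuting with $\bA$.
\end{lem}

\begin{proof}
The functionals $\ip{\cdot\,\zeta_i}{\zeta'_i}$ on $\bbM_{n_i}(\cB)$ tend to zero in norm along $\cU$. So they can be written as $-\ip{\cdot\,u_i}{v_i}$, where $u_i,v_i\in(\cH^{n_i})^{(\infty)}$ tend to zero. The invariant subspace generated by $\zeta_i\oplus u_i$ is then orthogonal to $\zeta'_i\oplus v_i$. By Lemma~\ref{lemReg}(c), it is the range of an idempotent of norm at most $\kappa+1$ which commutes with $\bbM_{n_i}(\cB)$. This idempotent is a matrix over $\cA$. Its compression $e_i$ to the first summand satisfies $\|e_i\zeta_i-\zeta_i\|\le(\kappa+1)\|u_i\|$ and $\|e_i^*\zeta_i'\|\le(\kappa+1)\|v_i\|$.
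\end{proof}

Call a normal trace $\tau$ on $\cA$ \emph{faithful} if $\tau(a\cA)=0$ implies $a=0$. By Lemma~\ref{lemRange}(a), any normal trace is faithful on some central summand and vanishes on the complementary one. Suppose for the moment that $\tau(a)=\ip{a\xi_0}{\eta_0}$ is a faithful trace, with $\xi_0,\eta_0\in\cH$. The same formula defines traces on each $\bbM_n(\cA)$ and on $\bA$. Therefore
\[
\cI=\{a\in\bA:\tau(a\bA)=0\}
\]
is a two-sided ideal. It contains every $a$ with $a\xi_0=0$ and every $a$ with $a^*\eta_0=0$.

\begin{lem}\label{lemNull}
We have $E\,\cI\,\bH=0$.
\end{lem}

\begin{proof}
For $a\in\bbM_n(\cA)$ put $\|a\|_1=\sup_{\|a'\|\le1}|\tau(aa')|$. Taking partial traces shows that $\|a\otimes1_m\|_1=\|a\|_1$. Let $(a_i)\in\cI$ and $(\zeta_i)\in\bH$, and let $\zeta$ be the weak limit of $Ea_i\zeta_i$. Note that $\lim_\cU\|a_i\|_1=0$.

Fix $N$. Choose indices $i_1,\dots,i_N$ successively, so that $\|a_{i_k}\|_1\le N^{-2}$ and the vectors $Ea_{i_k}\zeta_{i_k}-\zeta$ have pairwise inner products of modulus at most $1/N$. Let $n=n_{i_1}\cdots n_{i_N}$. Let $\tilde a_k\in\bbM_n(\cA)$ and $\tilde\zeta_k\in\cH_n$ be $a_{i_k}$ and $\zeta_{i_k}$, placed on the $k$-th tensor factor. Consider the row $m=(\tilde a_1,\dots,\tilde a_N)$ and the column $\Theta=\frac1N(\tilde\zeta_k)_k$. Then $\|\Theta\|=O(N^{-1/2})$, and by \eqref{eqIndep} also $\|m\Theta-\zeta\|=O(N^{-1/2})$.

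Let $y$ be a $1$-quasi-inverse of $m$ and $g=my$. Then
\[
\|g\|\le\kappa,\qquad\|g\|_1\le\kappa/N,\qquad\|g\zeta-\zeta\|=O(N^{-1/2}).
\]
The average $g_N\in\cA$ of the diagonal entries of $g$ satisfies the same three estimates. A weak$^*$ cluster point $g_\infty$ of $(g_N)$ thus satisfies $\tau(g_\infty\cA)=0$ and $g_\infty\zeta=\zeta$. By faithfulness, $\zeta=0$.
\end{proof}

\begin{prop}\label{propRep}
Let $\cA\ne0$ be weak$^*$-closed and $\kappa$-regular, with a faithful normal trace. Then $\cA$ has a non-zero normal representation $\pi$ such that $\pi(\cA)$ is a finite von Neumann algebra and $\|\pi\|_{cb}$ is bounded in terms of $\kappa$.
\end{prop}

\begin{proof}
Replacing $\cH$ by $\cH^{(\infty)}$ and $\kappa$ by $\kappa+2$, we are in the situation above with $\cB=\cA'$. We first claim that $Qc'Ec|_\cK\ne0$ for some $c,c'\in\bB$.

The algebra $\bA$ is $\kappa$-regular. So there is an idempotent $z$ commuting with $\bA$ such that $1-z$ has range $\overline{\cI\bH}$ and norm at most $\kappa+1$. By Lemma~\ref{lemIdem}, the identity in Theorem~\ref{thmFlat}(a) holds with $1-z$ in place of $c$. By Lemma~\ref{lemNull}, $\ip{(1-z)r}{\zeta_0}=0$. Hence $|\ip{(1-z)\xi}{\xi}_p|\le(\kappa+1)L\|r\|^2<\ip{\xi}{\xi}_p$, and so
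\begin{equation}\label{eqz}
\ip{z\xi}{p\xi}\ne0 .
\end{equation}

The closed span of $E\bB\cA\xi$ in $\cH$ is invariant for both $\cA$ and $\cB$. It is thus the range of an idempotent in $\cA$ and of an idempotent in $\cB$. These commute, so they are equal to one central idempotent $f$. Since $E\bB(1-f)\xi=0$, Lemma~\ref{lemIdem} gives $e\in\bA$ with $e(1-f)\xi=(1-f)\xi$ and $e^*\eta_0=0$. Then $e\in\cI$, and therefore $z(1-f)\xi=0$.

Suppose that the claim fails. Then $\ip{c'f\xi_0}{p\xi}=0$ for all $c'\in\bB$. Lemma~\ref{lemIdem} gives $e'\in\bA$ with $e'f\xi_0=f\xi_0$ and $e'^*p\xi=0$. Thus $(1-e')f\in\cI$, and
\[
\ip{z\xi}{p\xi}=\ip{zf\xi}{p\xi}=\ip{e'zf\xi}{p\xi}=0 .
\]
This contradicts \eqref{eqz} and proves the claim.

Give $\cK$ the inner product $\ip{\cdot}{\cdot}_p$, so that $\cD$ acts on it as a $*$-algebra. For $c,c'$ as in the claim, put
\[
\alpha=Ec|_\cK:\cK\to\cH,\qquad\beta=Qc'|_\cH:\cH\to\cK .
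\]
These are $\cA$-module maps, $\beta\alpha\ne0$, and $\beta b\alpha$ commutes with $\cD$ for every $b\in\cB$. So the closed span $\cK_0$ of $\beta\cB\alpha\cK$ is non-zero and reduces $\cD$. Let $\pi$ be the representation of $\cA$ on $\cK_0$. It satisfies $\|\pi\|_{cb}\le e^{C_1}$, and it is normal because $\cK_0\subset\overline{\beta\cH}$.

Let $t\in\pi(\cA)'$, and extend $t$ by zero on $\cK\ominus\cK_0$. By Lemma~\ref{lemReg}, the commutant of $\cA$ on $\cH\oplus\cK$ is regular. Quasi-inverses of $\beta$ give module maps $y_k:\cK\to\cH$ such that $(\beta y_k)$ is bounded and $\beta y_k\beta\to\beta$. Hence $\beta y_k\to1$ strongly on $\cK_0$. For $b\in\cB$, we have $y_kt\beta b\in\cA'=\cB$, and so the strong limit
\[
t\beta b\alpha=\lim_k\beta(y_kt\beta b)\alpha
\]
commutes with $\cD$. It follows that $t$ commutes with $\cD$ on $\cK_0$. Thus $\pi(\cA)'$ is self-adjoint, and $\pi(\cA)=\pi(\cA)''$ is a von Neumann algebra by Lemma~\ref{lemRange}(b). It is isomorphic to a central summand of $\cA$, so each of its non-zero central summands has a non-zero normal trace. Therefore it is finite.
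\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thmMain}
Let $\cA\subset B(\cH)$ be a weak$^*$-closed operator algebra with the complete reduction property and projection constant $K$. There is a unique central idempotent $z\in\cA$ such that $(1-z)\cA$ is of type III and $S(\cA|_{z\cH})S^{-1}$ is a semifinite von Neumann algebra for some invertible $S$. Moreover, $\|S\|\|S^{-1}\|$ can be bounded in terms of $K$.
\end{thm}

\begin{proof}
Put $\cB=\cA'$. Suppose that a corner $e\cA e$ has a non-zero normal trace. The algebra $\cB|_{e\cH}$ equals its bicommutant by Lemma~\ref{lemRange}(b). Its commutant is $e\cA e|_{e\cH}$, which by Lemma~\ref{lemReg} is regular with a constant depending only on $K$. Shrinking $e$, we may assume that the trace is faithful. Apply Proposition~\ref{propRep}, Lemma~\ref{lemRange}(b) and Theorem~\ref{thmHaa}. After shrinking $e$ once more to a non-zero idempotent, we find that $e\cA e|_{e\cH}$ is similar to a finite von Neumann algebra, by a similarity bounded in terms of $K$. Now take commutants. We obtain a non-zero normal representation of $\cB$, similar to $\cB|_{e\cH}$, whose range is a semifinite von Neumann algebra and whose completely bounded norm is at most a constant $M=M(K)$.

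Choose a maximal family of pairwise orthogonal non-zero central idempotents $z_i$ such that $(1-z_i)\cB$ is the kernel of a normal representation $\pi_i$ with $\|\pi_i\|_{cb}\le M$ and semifinite von Neumann range. Let $\pi=\bigoplus\pi_i$ have kernel $(1-z)\cB$. By the first paragraph and maximality, $(1-z)\cA$ is of type III.

The range of $\pi$ is weak$^*$-closed and contains each $\pi_i(\cB)$ as a summand. So it is the von Neumann algebra $\prod\pi_i(\cB)$. By Lemma~\ref{lemRange}(b) and Theorem~\ref{thmHaa}, $\cB|_{z\cH}$ is similar to a semifinite von Neumann algebra, with the stated bound. The same is then true of its commutant $\cA|_{z\cH}$. Finally, $z$ is unique because $(1-z)\cA$ is the largest central summand of type III.
\end{proof}

The last assertion of Theorem~\ref{thmA} follows, since its hypothesis excludes both type III summands and properly infinite ones.

\section{KMS functionals and applications}\label{secKMS}

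In this final section we extend the main theorem to algebras with a modular group, and then return to the total reduction property.

A \emph{flow} on a weak$^*$-closed algebra $\cA$ is a one-parameter group $(\sigma_t)$ of normal automorphisms such that each $t\mapsto\sigma_t(a)$ is weak$^*$-continuous and $\sup_t\|\sigma_t\|_{cb}<\infty$. A normal functional $\varphi$ is a \emph{KMS functional} if there is a flow with the following property. For all $a,b\in\cA$, there is a bounded continuous function $k$ on the strip $0\le\operatorname{Im}z\le1$, analytic inside, such that
\[
k(t)=\varphi(a\sigma_t(b)),\qquad k(t+i)=\varphi(\sigma_t(b)a),\qquad t\in\bbR .
\]
Taking $a=1$ and using Liouville's theorem, we see that $\varphi\circ\sigma_t=\varphi$. We say that $\varphi$ has \emph{full support} if it vanishes on no non-zero central summand. As before, no positivity is required.

\begin{thm}\label{thmKMS}
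Let $\cA\subset B(\cH)$ be weak$^*$-closed, with $\cH$ separable. Then $\cA$ is similar to a von Neumann algebra if and only if it has the complete reduction property and a KMS functional of full support.
\end{thm}

\begin{proof}
Necessity follows from the Tomita--Takesaki theorem, applied to a faithful normal state. For the converse, represent $a\in\cA$ on $L^2(\bbR;\cH)$ by the function $s\mapsto\sigma_s(a)$. This representation is normal, injective and completely bounded. By Lemmas~\ref{lemReg}(c) and~\ref{lemRange}(b) and Theorem~\ref{thmHaa}, it suffices to treat its range. We may therefore assume that $\sigma_t=\Ad u_t$ for a strongly continuous unitary group $(u_t)$.

\emph{Step 1: the crossed product.} On $\cH\otimes L^2(\bbR,ds)$ put $\lambda_t=u_t\otimes e^{its}=e^{itD}$, and identify $\cA$ with $\cA\otimes1$. Let $\widetilde\cA$ be the weak$^*$-closed span of the operators $a\lambda_t$. It is a subalgebra of $\cM=B(\cH)\bar\otimes L^\infty(\bbR)$, and it contains all bounded Borel functions of $D$.

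It also has the complete reduction property. Indeed, let $K$ be a projection constant for $\cA$, and let $V$ be invariant for the amplification of $\widetilde\cA$. The idempotents onto $V$ of norm at most $K$ which commute with $\cA$ form a non-empty weak$^*$-compact convex set. It is invariant under $\Ad\lambda_t$, and the Markov--Kakutani theorem provides a fixed point.

The translations of $L^2(\bbR)$ implement automorphisms $\theta_r$ which fix $B(\cH)$ and satisfy $\theta_r(f(D))=f(D+r)$. Let $R>0$ and $e=1_{(-R,R)}(D)$. Since $\int\theta_r(e)\,dr=2R$, the formula
\[
W(x)=\frac1{2\pi}\int\theta_r(x)\,dr
\]
defines a normal positive map from $e\cM e$ to $B(\cH)$. For smooth $f$ supported in $(-R,R)$, write $f$ for $f(D)=\int\hat f(t)\lambda_t\,dt$. If $g$ is another such function, Fourier inversion gives
\begin{equation}\label{eqW}
W(fag)=\int\hat f(t)\hat g(-t)\,u_tau_t^*\,dt,\qquad a\in B(\cH).
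\end{equation}
The operators $fag$ with $a\in\cA$ span a weak$^*$-dense subspace of $e\widetilde\cA e$. So $W(e\widetilde\cA e)\subset\cA$.

It follows that $\cA$ is the fixed point algebra of $\theta$ in $\widetilde\cA$. For if $a\in\widetilde\cA$ is fixed, then $a\in B(\cH)$, and \eqref{eqW} shows that $\int|\hat f(t)|^2u_tau_t^*\,dt\in\cA$ for real $f$. Letting $R\to\infty$, we can make $|\hat f|^2$ an approximate identity. Thus $a\in\cA$.

\emph{Step 2: a trace.} Define a normal functional on $e\widetilde\cA e$ by $\tau(x)=\varphi(W(\exp(D)x))$. Let $x=f_1af_2$ and $y=f_3bf_4$, and put $F=f_1f_4$ and $G=f_2f_3$. Fourier inversion and the invariance of $\varphi$ give
\[
\tau(xy)=\int\hat F(i-t)\,\hat G(t)\,k(t)\,dt,\qquad\tau(yx)=\int\hat F(-t)\,\hat G(t+i)\,k(t+i)\,dt .
\]
These integrals are equal by Cauchy's theorem. By separate weak$^*$-continuity, $\tau$ is a trace.

Let $z'\widetilde\cA$ be the type III summand given by Theorem~\ref{thmMain}. By uniqueness $z'$ is fixed by $\theta$, so it is a central idempotent of $\cA$. If $z'\ne0$, choose $a\in z'\cA$ with $\varphi(a)\ne0$. For real $f\ne0$, \eqref{eqW} gives
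\[
\tau(faf)=\frac{\varphi(a)}{2\pi}\int e^sf(s)^2\,ds\ne0 .
\]
So $\tau$ is non-zero on a corner of $z'\widetilde\cA$, which is impossible. Hence $\widetilde\cA$ is similar to a von Neumann algebra.

\emph{Step 3: descent.} For large $R$, the set
\[
\cC=\{p\in\Omega_R:\ p^{-1}\widetilde\cA^*p=\widetilde\cA\}
\]
of operators on $\cH\otimes L^2(\bbR)$ is non-empty. It is strongly closed and invariant under $\theta$. It is also closed under $\#$, by the following argument of Gardner \cite{Gar}. For $p,q\in\cC$, the operator $s=p^{-1/2}qp^{-1/2}$ normalizes the von Neumann algebra $p^{1/2}\widetilde\cA p^{-1/2}$. The map $\Ad s$ has spectrum in $(0,\infty)$. By Runge's theorem, $\Ad s^{\pm1/2}$ are norm limits of polynomials in $\Ad s$. So $s^{1/2}$ normalizes the same algebra, which means that $p\#q\in\cC$.

By Lemma~\ref{lemFIP}(b), some $p\in\cC$ is fixed by $\theta$. The involution $x\mapsto p^{-1}x^*p$ of $\widetilde\cA$ then commutes with $\theta$, and so it preserves the fixed point algebra. Thus $\cA\otimes1$ is similar to a von Neumann algebra. By Theorem~\ref{thmHaa}, so is $\cA$.
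\end{proof}

An algebra with the total reduction property need not be similar to a $C^*$-algebra \cite{CFO}. The next result shows that its traces cannot detect this.

\begin{cor}\label{corTr}
Let $\cA$ be an operator algebra with the total reduction property, and let $\tau$ be a non-zero bounded trace on $\cA$. Then there are a finite von Neumann algebra $\cM$, a completely bounded homomorphism $\pi:\cA\to\cM$ with weak$^*$-dense range, and a normal trace $\tau'$ on $\cM$, such that $\tau=\tau'\circ\pi$.
\end{cor}

\begin{proof}
Take the weak$^*$ closure of $\cA$ in the universal representation of $C^*(\cA)$. It has the complete reduction property, and $\tau$ extends to a normal trace on it. Apply Theorem~\ref{thmA} to the central summand on which this trace is faithful.
\end{proof}

Our last result concerns the rigidity properties studied in \cite{CM} and the question about weak$^*$ closures recorded there. It is the only statement in this paper that depends on the preprint \cite{OA1}, according to which every bounded unital representation of a unital $C^*$-algebra is similar to a $*$-representation.

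\begin{cor}
Let $\cA\subset B(\cH)$ have the total reduction property, and let $\cC$ be its weak$^*$ closure. Assume that $\cC$ has no non-zero central summand of type III, or that $\cH$ is separable and $\cC$ has a KMS functional of full support. Then $\cC$ has the total reduction property, and every bounded representation $\theta$ of $\cC$ is completely bounded. If $\theta$ is injective, then $XaX^{-1}\mapsto Y\theta(a)Y^{-1}$ is completely isometric for some invertible operators $X$ and $Y$.
\end{cor}

\begin{proof}
The algebra $\cC$ has the complete reduction property. By Theorem~\ref{thmMain} or Theorem~\ref{thmKMS}, $X\cC X^{-1}$ is a von Neumann algebra for some $X$. By \cite{OA1}, the map $XaX^{-1}\mapsto Y\theta(a)Y^{-1}$ is a $*$-representation for some $Y$. All three assertions follow.
\end{proof}

We close by locating what is left of Gifford's conjecture. Theorem~\ref{thmFlat} holds for every weak$^*$-closed algebra with the complete reduction property. In producing a self-adjoint representation, the trace served only to show that one of the operators $Qc'Ec|_\cK$ is non-zero, and we have no substitute for this step in type III. By Theorem~\ref{thmKMS}, the conjecture on separable Hilbert spaces is equivalent to the assertion that every such algebra has a KMS functional of full support.

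\begin{thebibliography}{99}

\bibitem{Cho} Y.~Choi, \emph{On commutative, operator amenable subalgebras of finite von Neumann algebras}, J. Reine Angew. Math. \textbf{678} (2013), 201--222.

\bibitem{CFO} Y.~Choi, I.~Farah and N.~Ozawa, \emph{A nonseparable amenable operator algebra which is not isomorphic to a $C^*$-algebra}, Forum Math. Sigma \textbf{2} (2014), e2.

\bibitem{Chr} E.~Christensen, \emph{Perturbations of operator algebras II}, Indiana Univ. Math. J. \textbf{26} (1977), 891--904.

\bibitem{CS} E.~Christensen and A.M.~Sinclair, \emph{Module mappings into von Neumann algebras and injectivity}, Proc. London Math. Soc. \textbf{71} (1995), 618--640.

\bibitem{CM} R.~Clou\^atre and L.W.~Marcoux, \emph{Compact ideals and rigidity of representations for amenable operator algebras}, arXiv:1612.01052.

\bibitem{CM2} R.~Clou\^atre and L.W.~Marcoux, \emph{Residual finite dimensionality and representations of amenable operator algebras}, arXiv:1612.01050.

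\bibitem{Fon} C.K.~Fong, \emph{Operator algebras with complemented invariant subspace lattices}, Indiana Univ. Math. J. \textbf{26} (1977), 1045--1056.

\bibitem{Gar} L.T.~Gardner, \emph{On isomorphisms of $C^*$-algebras}, Amer. J. Math. \textbf{87} (1965), 384--396.

\bibitem{Gif97} J.A.~Gifford, \emph{Operator algebras with a reduction property}, PhD thesis, Australian National University, 1997, arXiv:1311.3822.

\bibitem{Gif06} J.A.~Gifford, \emph{Operator algebras with a reduction property}, J. Aust. Math. Soc. \textbf{80} (2006), 297--315.

\bibitem{Haa} U.~Haagerup, \emph{Solution of the similarity problem for cyclic representations of $C^*$-algebras}, Ann. of Math. \textbf{118} (1983), 215--240.

\bibitem{HP} U.~Haagerup and G.~Pisier, \emph{Factorization of analytic functions with values in non-commutative $L_1$-spaces and applications}, Canad. J. Math. \textbf{41} (1989), 882--906.

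\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{KA} F.~Kubo and T.~Ando, \emph{Means of positive linear operators}, Math. Ann. \textbf{246} (1980), 205--224.

\bibitem{MP} L.W.~Marcoux and A.I.~Popov, \emph{Abelian, amenable operator algebras are similar to $C^*$-algebras}, Duke Math. J. \textbf{165} (2016), 2391--2406.

\bibitem{OA1} OpenAI, \emph{Kadison's similarity theorem through uniform derivation estimates}, preprint, 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Universal strong Kadison--Kastler stability}, preprint, 2026, github.com/openai/math.

\bibitem{RW} R.~Rochberg and G.~Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. \textbf{118} (1983), 315--347.

\bibitem{Ros} S.~Rosenoer, \emph{Completely reducible operator algebras and spectral synthesis}, Canad. J. Math. \textbf{34} (1982), 1025--1035.

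\bibitem{Roy} J.~Roydor, \emph{Dual operator algebras close to injective von Neumann algebras}, arXiv:1104.0517.

\bibitem{Tak} M.~Takesaki, \emph{Duality for crossed products and the structure of von Neumann algebras of type III}, Acta Math. \textbf{131} (1973), 249--310.

\end{thebibliography}

\end{document}
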